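\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\cal E}}
\def\eps{\varepsilon}
\def\vol{{\rm vol}}
\def\dist{{\rm dist}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{On Hamiltonian--minimal Lagrangian embeddings of products with tori in $\C^N$ and $\C P^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

This article determines the closed manifolds $X$ for which $X\times T^k$, with $k$ large, embeds in complex Euclidean space as a Hamiltonian--minimal ($H$-minimal) Lagrangian submanifold. The only obstruction is the classical obstruction to a Lagrangian immersion, and the required size of $k$ depends only on $\dim X$. For example, one and the same space $\C^N$ contains an $H$-minimal copy of $X\times T^{N-4}$ for every closed oriented four-manifold $X$ of signature zero. The same is true of $\C P^N$.

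Let $P$ be a K\"ahler manifold with K\"ahler form $\omega$ and complex structure $J$. A submanifold $L$ of half the dimension is Lagrangian if $\omega|_L=0$. It is $H$-minimal if its volume is stationary along every field $\xi$ for which $\omega(\xi,\cdot)|_L$ is exact. Equivalently, the form $\omega(H,\cdot)|_L$ is coclosed, where $H$ is the mean curvature vector [1].

Mironov [2] starts from a nondegenerate intersection $M\subset\R^N$ of quadrics
$$
a_{1j}u_1^2+\dots+a_{Nj}u_N^2=d_j,\qquad a_{ij}\in\Z. \eqno(1)
$$
The Hamiltonians $\sum_ia_{ij}|z_i|^2$ generate a torus $T$ acting on $\C^N$. His main theorem says that $T\cdot M$ is an $H$-minimal Lagrangian immersion of a finite quotient of $M\times T$. For a given $N$ there are only finitely many topological types of $M$, and all of them are stably parallelizable. We replace $M$ by an arbitrary manifold and the immersion by an embedding.

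\begin{theorem}
For every $n$ there is a number $k(n)$ with the following property. Let $X$ be a closed connected $n$-manifold and let $k\ge k(n)$. Then $X\times T^k$ has an $H$-minimal Lagrangian embedding in $\C^{n+k}$ if and only if the bundle $TX\otimes\C$ is trivial.
\end{theorem}

By the Gromov--Lees theorem [3], the condition means exactly that $X$ has a Lagrangian immersion in $\C^n$. The torus cannot be omitted: on a closed $H$-minimal submanifold of $\C^N$ the form $\omega(H,\cdot)$ is harmonic and non-zero, so $b_1>0$.

We do not find the least $k(n)$, and ours is not explicit. Without $H$-minimality $k=1$ is enough [4]. With it, the case $k=1$, $X=S^{2j}$ is a question of Mironov and Panov [5], which we leave open.

$H$-minimal submanifolds were introduced by Oh [1], who found the second variation of a product of circles. Mironov and Panov [5] proved that the immersion of [2] is an embedding precisely when the associated polyhedron is Delzant, and they extended it to toric varieties [6]. Dong [7] showed that $H$-minimality can be tested in a symplectic quotient.

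We use Dong's principle and several other known ideas. Small $H$-minimal tori around a point were constructed by Joyce, Lee and Schoen [8], Butscher and Corvino [9], and Lee [10]; we place such tori along a submanifold. The idea of building all manifolds of a given dimension from finitely many local models appears in Cooper and Thurston [11]. We remove double points by White's argument [12], combined with a dimension count like Sontag's [13].

Our submanifolds are the $T$-orbits of thin tubes around submanifolds of a suitable $M$. In codimension zero there is no tube, and one recovers the construction of [2]. The core of a tube must have two properties, which we now define.

Let $W$ be a function on a Riemannian manifold. An immersion of a closed manifold $Y$ is called {\it $W$-stable} if it is critical for $\int_Ye^Wd\vol$ and the second variation is at least $c\|\eta\|^2_{H^1}$, $c>0$, on normal fields $\eta$. Let $\nu$ be the normal bundle. A {\it frame} is a unitary trivialization $e=(e_1,\dots,e_q)$ of $\nu\otimes\C$. Its energy
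$$
\E(e)=\frac12\int_Y\sum_{j\ne k}|\<\nabla e_j,e_k\>|^2e^Wd\vol
$$
depends only on the lines $\C e_j$. We vary $e$ as $e\exp\sigma$, where $\sigma$ is a field of skew-Hermitian matrices with zero diagonal. The frame is {\it stable} if it is critical for $\E$ and the second variation is at least $c\|\sigma\|^2_{H^1}$.

\begin{lemma}
For every $n$ there are numbers $m,b$ and a closed cube $\Omega\subset(0,\infty)^m$ with the following property. Let $X$ be a closed connected $n$-manifold with $TX\otimes\C$ trivial. Then there is a function
$$
W=\sum_{j=1}^b\pm\frac12\log\ell_j(u_1^2,\dots,u_m^2), \eqno(2)
$$
with the $\ell_j$ affine and positive on $\Omega$, such that $X\times T^7$ has a $W$-stable embedding with a stable frame in the interior of $\Omega$.
\end{lemma}

The construction survives small toric perturbations of the flat metric. This gives the second result.

\begin{theorem}
Let $X$ be a closed connected $n$-manifold with $TX\otimes\C$ trivial, and let $N\ge n+k(n)$. Then $X\times T^{N-n}$ has an $H$-minimal Lagrangian embedding in $\C P^N$, and in every compact toric K\"ahler manifold of complex dimension $N$.
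\end{theorem}

Section 2 contains the implicit function theorem used throughout. Lemma 1 is proved in Section 3. Theorems 1 and 2 are proved in Sections 4 and 5, each of which ends with examples.

\section{A perturbation lemma}

Let $B$ be a closed Riemannian manifold and $T'$ a torus, possibly a point, with angular coordinates $\theta$. The unknown $x=(x_a)$ is a finite collection of sections over $B\times T'$ of Euclidean bundles with connection, pulled back from $B$. The Fourier series of each $x_a$ in $\theta$ may be restricted to a prescribed set of frequencies. We write $\nabla$ for differentiation along $B$.

Let $Ux$ be a list of expressions $t\nabla^i\partial_\theta^\alpha x_a$, with $i+|\alpha|\le2$ and various constants $t>0$. We require that it contain every $x_a$. We also require that, together with $t\nabla^i\partial_\theta^\alpha x_a$, $i\ge1$, it contain $t'\nabla^{i-1}\partial_\theta^\alpha x_a$ for some $t'\ge t$. Consider a functional with smooth density
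$$
I(x)=\int_{B\times T'}\Phi(p,\theta,Ux).
$$
Fix $l>\dim(B\times T')$. Let $\|\cdot\|_j$ be the supremum of the $H^j$ norms over the sets (unit ball)$\,\times T'$.

\begin{lemma}
Let the injectivity radius of $B$ be at least $1/C$. Let the curvatures of $B$ and of the bundles, and the function $\Phi$ on $\{|U|\le1/C\}$, be bounded by $C$ in $C^{l+3}$. Suppose that, for some $G$ and all $x$,
$$
I'(0)x=\int\<G,Ux\>,\qquad I''(0)(x,x)\ge C^{-1}\|Ux\|_{L^2}^2. \eqno(3)
$$
There is $\lambda_0=\lambda_0(C)>0$ for which the following holds. If balls of every radius $R$ in $B$ have volume at most $C'e^{\lambda_0R}$ and $\|G\|_l$ is small, then $I$ has a unique critical point with $\|Ux\|_l$ small. It is smooth, it satisfies $\|Ux\|_l\le{\rm const}\,\|G\|_l$, and the inequality in $(3)$ holds at it with $2C$. The constants depend only on $C,C',l$ and the dimensions, and not on the numbers $t$.

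For fixed $B$ the same holds for $I+|\pi x|^2$, where $\pi$ is a fixed operator of finite rank with smooth kernel.
\end{lemma}

{\sc Proof.} By the Lax--Milgram theorem, for every $G_1$ there is a unique $x$ such that
$$
I''(0)(x,y)=\int\<G_1,Uy\>\quad\mbox{for all }y. \eqno(4)
$$
Given $p\in B$, choose $\chi$ comparable with $e^{-\lambda_0\dist(p,\cdot)}$ and such that $|\nabla\chi|+|\nabla^2\chi|\le{\rm const}\,\lambda_0\chi$. The condition on the list gives
$$
|U(\chi x)-\chi Ux|\le{\rm const}\,\lambda_0\chi|Ux|.
$$
Put $y=\chi^2x$ in (4) and apply (3) to $\chi x$. For small $\lambda_0$ we get $\|\chi Ux\|_{L^2}\le{\rm const}\,\|\chi G_1\|_{L^2}$. The volume bound turns this into $\|Ux\|_0\le{\rm const}\,\|G_1\|_0$.

Let $D$ be $\partial_{\theta_j}$, or the derivative along a vector field with bounded derivatives supported in a unit ball. Then $[U,D]x$ is a combination of the entries of $Ux$ with bounded coefficients. So $Dx$ solves (4) with a right-hand side linear in $G_1$, $DG_1$ and $Ux$. Induction, justified by difference quotients, gives $\|Ux\|_l\le{\rm const}\,\|G_1\|_l$.

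The equation $I'(x)=0$ is (4) with $G_1=-G-R(Ux)$, where $R$ vanishes to second order. Since $\|\cdot\|_l$ is an algebra norm, the contraction principle applies. Differentiating the equation gives smoothness. An operator $\pi$ adds to the right-hand sides only smooth terms bounded by $\|Ux\|_{L^2}$. Lemma 2 is proved.

Taking $Ux=(x,\nabla x)$, we see that stable immersions and stable frames persist under small changes of the weight, the metric and the connection. We call this property {\it openness}.

\section{Proof of Lemma 1}

The frame will be held in place by the normal holonomy of short circles. The next lemma finds suitable holonomies, and the one after it realizes them.

\begin{lemma}
Let $\nu$ be a Euclidean space, $\tau$ a unitary basis of $\nu\otimes\C$, and $E=(\nu\otimes\R^5)\oplus\R^6$. There are skew operators $a_1,\dots,a_5$ on the first summand, a skew operator $a_6$ on the second, and a unitary basis $e$ of $E\otimes\C$, depending smoothly and naturally on $(\nu,\tau)$, with the following property. If
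$$
{\cal P}(e)=\sum_i\sum_{j\ne k}|\<a_ie_j,e_k\>|^2,
$$
then $\sigma=0$ is a nondegenerate local minimum of ${\cal P}(e\exp\sigma)$.
\end{lemma}

{\sc Proof.} Equivalently, we need a nondegenerate local maximum of the sum $\sum_{i,j}|\<a_ie_j,e_j\>|^2$.

Put $\varpi=e^{2\pi i/3}$, and let $S_{kl}=0,\ \varpi/2,\ \varpi^2/2$ for $k-l\equiv0,\pm1,\pm2 \pmod 5$ respectively. This matrix is symmetric and unitary. Hence $\C^5$ has a unitary basis $c_k$ with $c_k^Tc_l=S_{kl}$. For $y\in\C^5$ put
$$
\beta(y)=i(yy^*-\bar y\bar y^*)=2\,{\rm Re}\,y\wedge{\rm Im}\,y\in\Lambda^2\R^5,
$$
and for $y=\sum\tau_\alpha\otimes y_\alpha$ put $\beta(y)=\sum\beta(y_\alpha)$. Then $|\beta(y)|\le|y|^2$, $|\beta(c_k)|=1$ and $\sum\beta(c_k)=0$. So the span $\cal S$ of the $\beta(c_k)$ has dimension at most four. Let $a_1,\dots,a_4$ be an orthonormal basis of $\cal S$, padded with zeros if necessary, acting on the factor $\R^5$. Then
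$$
f(y):=\sum_{i\le4}|\<a_iy,y\>|^2=|\beta(y)|^2-\dist(\beta(y),{\cal S})^2.
$$
On unit vectors $f\le1$, with equality on each subspace $(\nu\otimes\C)\otimes c_j$.

We claim that this maximum is nondegenerate in the transverse directions. Move a unit vector $v\otimes c_j$ along the great circle with unit velocity $v'\otimes\bar c_j+v\otimes y_0+y_1$, where $y_0\in\{c_j,\bar c_j\}^\perp$ and $y_1\in v^\perp\otimes\{c_j,\bar c_j\}^\perp$. Then
$$
|\beta|^2=1-t^2(4|v'|^2+2|y_1|^2)+O(t^3).
$$
The derivative $\dot\beta$ has norm $\sqrt2|y_0|$, is orthogonal to $\beta(c_j)$, and vanishes as a two-form on $\{c_j,\bar c_j\}^\perp$. It therefore suffices to show that a form $s=\sum s_k\beta(c_k)$ vanishing on this subspace is a multiple of $\beta(c_j)$.

We have $s(c_k,c_l)=i(s_l-s_k)S_{kl}$. The subspace is the hyperplane $\sum S_{jk}x_k=0$ in the span of the $c_k$, $k\ne j$. Hence, for distinct $k,l,r\ne j$,
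$$
(s_l-s_k)S_{kl}S_{jr}+(s_r-s_l)S_{lr}S_{jk}+(s_k-s_r)S_{rk}S_{jl}=0.
$$
The three products are $1/4,\varpi/4,\varpi^2/4$ in some order. Their real coefficients are therefore equal, and so they vanish. This proves the claim.

Thus $\sum f(e_j)$ has a Morse--Bott maximum along the bases $\tau^{(k)}_\alpha\otimes c_k$, where $\tau^{(1)},\dots,\tau^{(5)}$ are arbitrary unitary bases. We use $a_5$ to select one of them.

A relation $\sum s_kc_kc_k^*=\sum s'_k\bar c_k\bar c_k^*$ gives $s_lS_{kl}=s'_kS_{kl}$, so all its coefficients are equal. Hence there is a Hermitian $G$ with $\<G\bar c_k,\bar c_k\>=0$ and $\<Gc_k,c_k\>=g_k$, where $g=(1,1,1,1,-4)$. Define $D$ by $D\tau_\alpha=\alpha\tau_\alpha$, and put
$$
a_5=i\eps(D\otimes G-\bar D\otimes\bar G).
$$
On the critical manifold $a_5$ contributes $\eps^2\sum g_k^2\<D\tau^{(k)}_\alpha,\tau^{(k)}_\alpha\>^2$. This has a nondegenerate maximum where all $\tau^{(k)}=\tau$. For a small fixed $\eps$, the sum over $i\le5$ therefore has a nondegenerate local maximum near the basis $\tau_\alpha\otimes c_k$. By compactness one $\eps$ serves for all $\tau$.

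Finally take $a_6$ with distinct non-zero eigenvalues on $\C^6$, and add its eigenvectors to the basis. The enlarged basis is critical for $\cal P$. The Hessian of the term with $a_6$ is nonnegative, and its kernel consists of the variations inside the first summand. So the Hessian of $\cal P$ is positive when $a_6$ is large. Lemma 3 is proved.

\begin{lemma}
Let $F:Y\to\R^m$ be an immersion with normal bundle $\nu$, and let $A$ be a field of skew operators on $\nu\oplus\R$. For small $\rho$ there is an immersion $Y\times\R/\Z\to\R^{m+2}$, within $O(\rho)$ of $F$, with normal bundle $\nu\oplus\R$, whose metric and normal connection are
$$
g_Y+\rho^2dt^2,\qquad \nabla+A\rho\,dt
$$
up to errors $O(\sqrt\rho)$. The errors are measured in an orthonormal coframe, together with their derivatives in $(p,t)$. The constants depend only on local bounds for $F$ and $A$.
\end{lemma}

{\sc Proof.} Let $\gamma:\R/\Z\to\R^2$ be an embedded unit speed curve containing a straight segment. The immersion $F+\rho\gamma$ has normal bundle $\nu\oplus\R$ with the product connection. We modify it over the segment.

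Let $\eta_l$ be the projections to $\nu\oplus\R$ of the standard basis of $\R^m\oplus\R$, and put $\xi_l=-A\eta_l/2$. Then $A=\sum(\eta_l\xi_l^T-\xi_l\eta_l^T)$. Take disjoint intervals in the segment, and functions $\alpha_l,\beta_l$ supported in the $l$-th interval with $\int\alpha_l'\beta_l''dt=1$. The immersion is
$$
F+\rho(\gamma+\sqrt\rho\,c),\qquad c=\sum_l(\alpha_l(t)\eta_l+\beta_l(t)\xi_l).
$$
The estimate for the metric is immediate.

Let $R$ be the rotation in the plane of $\gamma'$ and $c'$ that takes $\gamma'$ to the direction of $\gamma'+\sqrt\rho\,c'$. Up to $O(\rho^{3/2})$, it equals $\exp\sqrt\rho(c'\gamma'^T-\gamma'c'^T)$ and maps $\nu\oplus\R$ onto the normal space. Under this identification the connection along $Y$ is $\nabla+O(\sqrt\rho)$. Along the circle it is
$$
\partial_t+\rho a+O(\rho^{3/2}),\qquad a=\tfrac12(c'c''^T-c''c'^T),\qquad\int_0^1a\,dt=A.
$$
The gauge transformation $\exp(-\rho\int_0^t(a-A)dt)$ replaces $a$ by $A$. Lemma 4 is proved.

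\medskip
{\sc Proof of Lemma 1.} Embed $X$ in $\R^{2n+1}$. The complexified normal bundle is stably trivial and has rank $n+1$, so it is trivial. Fix a frame. Dilate the embedding by a large factor, and compose it with the local isometry $(y_j)\mapsto(\cos y_j,\sin y_j)$ onto a torus in $\R^{4n+2}$. We obtain an immersion of $X$ into a fixed ball, with normal bundle $\nu$ and a frame $\tau$.

Call a choice or a bound {\it uniform} if it depends only on $n$, provided that the dilation factor is large enough in terms of $X$. The words ``bounded'' and ``small'' refer to $C^l$ norms, with $l$ large in terms of $n$. Each step below loses a bounded number of derivatives.

The second fundamental form of $X$ and the frame $\tau$ are uniformly bounded. The curvature of $X$ tends to zero as the factor grows. So, by the Bishop--Gromov inequality, the volume condition of Lemma 2 holds for any given $\lambda_0$ with a uniform $C'$. The same is then true of the products of $X$ with circles that occur below. Consequently all our applications of Lemma 2 are uniform.

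\medskip
{\it Step 1. A stable frame on $X\times T^6$.} The vectors $\tau_\alpha,i\tau_\alpha$ trivialize the real bundle $\nu\otimes\C=\nu\oplus\nu$. After adding $4\,{\rm rank}\,\nu$ coordinates to the ambient space, we may therefore identify the normal bundle with $\nu\otimes\R^5$. Lemma 3 gives uniformly bounded fields $a_i$ and $e$ on $X$.

Apply Lemma 4 six times, with $A=Ka_i$ and $1\gg\rho_1\gg\dots\gg\rho_6$. We get an immersion $F_0$ of $Y_0=X\times T^6$ in some $\R^{m_0}$. Its metric and normal connection are as close as we wish to
$$
g_X+\sum\rho_i^2dt_i^2,\qquad\nabla+K\sum a_i\rho_i\,dt_i.
$$
Use Lemma 2 with $B=X$ and the list $\sigma$, $y_0=K^{-1}\nabla\sigma$, $y_i=(K\rho_i)^{-1}\partial_{t_i}\sigma$. Take $K$ large and then the $\rho_i$ small. For $W=0$, the density of $\E(e\exp\sigma)/(K^2\prod\rho_i)$ is then arbitrarily close to
$$
\tfrac12|\Pi D_\sigma y_0|^2+\tfrac12\sum_i|\Pi(D_\sigma y_i+e^{-\sigma}a_ie^\sigma)|^2.
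$$
Here matrices are written in the basis $e$, the projection $\Pi$ removes the diagonal, and $D_\sigma=e^{-\sigma}d\exp_\sigma$.

The $y_i$, $i\ge1$, have zero mean in $t$. Hence $\sigma=0$ is critical for this model. Its Hessian is the integral of $\sum|y_i|^2+\frac12{\cal P}''(\sigma,\sigma)$ plus terms bilinear in $\sigma$ and $y_i$, $i\ge1$, with coefficients independent of $t$. In those terms we may subtract from $\sigma$ its mean in $t$. By the Poincar\'e inequality they are $O(K\rho_1)\sum\|y_i\|_{L^2}^2$. So (3) holds, and $F_0$ has a uniformly stable frame. We fix $K$ and the $\rho_i$.

\medskip
{\it Step 2. Finitely many local weights.} On a normal disc bundle of $F_0$ of uniform radius put
$$
W^0(p,v)=\<H(p),v\>+K'|v|^2.
$$
For a large uniform $K'$ the zero section is uniformly $W^0$-stable.

Take a small uniform $r_0$. Cover the ball containing all the images $F_0(Y_0)$ by finitely many balls $B(c,r_0)$, with a subordinate partition of unity $\chi_c$. A {\it sheet} with centre $c$ is a component $D$ of $F_0^{-1}B(c,6r_0)$ that meets $F_0^{-1}B(c,2r_0)$. Each sheet is an embedded, almost flat disc.

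Normal coordinates over $D$ turn $\chi_cW^0$ into a function $W_D$ with compact support in $B(c,r_0)$. These functions are uniformly bounded. By the Arzel\`a--Ascoli theorem, for any given accuracy there is a finite list of functions $W_j\in C_0^\infty(B(c_j,r_0))$, independent of $X$, such that each $W_D$ is close to some $W_{j(D)}$ with the same centre. We call $j(D)$ the {\it type} of $D$. We write every function in the list twice. Then the number $n_1$ of types is even, and we can give one sheet $D_0$ a type $j_0$ that no other sheet has.

For $|v|<r_0$ the function
$$
W^1(p,v)=\sum_{D\ni p}W_{j(D)}(F_0(p)+v)
$$
is close to $W^0$. By openness there is a uniformly $W^1$-stable immersion $F_1$ near $F_0$, with a uniformly stable frame. We fix the list.

\medskip
{\it Step 3. One weight for all $X$.} So far $W^1$ is only locally a function on $\R^{m_0}$. We add coordinates $s_j$ that tell the weight which of the $W_j$ to use.

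For large $\kappa$ choose $g_j\in C_0^\infty(B(c_j,5r_0))$ with $0\le g_j\le1$ and $g_j=1$ on $B(c_j,5r_0-\kappa^{-1/2})$. Let $\tilde g_j$ be equal to $g_j\circ F_1$ on the sheets of type $j$, and to zero elsewhere. Let $\Delta$ be the Laplacian of $F_1$ with weight $e^{W^1}$, and solve
$$
(\kappa-\Delta)\hat s_j=\kappa\tilde g_j
$$
on $Y_0$. Then $0\le\hat s_j\le1$. We claim that, for a uniform $s_*>0$ and a large uniform $\kappa$:

(a) $\hat s_j(p)\ge4s_*$ if $p$ lies in a sheet of type $j$ and $|F_1(p)-c_j|\le5r_0$;

(b) $\hat s_j(p)\le s_*$ if $p$ lies in no sheet of type $j$.

For (a), multiply the metric by $\kappa$. Then $p$ is at a bounded distance from a unit ball on which $\tilde g_j=1$. Comparison with the Dirichlet problem on a ball of bounded radius gives a positive lower bound independent of $\kappa$. For (b), note that $\tilde g_j=0$ within distance $r_0/2$ of $p$. On this ball $4r_0^{-2}(\dist(p,\cdot)^2+{\rm const}/\kappa)$ is an upper barrier, so $\hat s_j(p)=O(1/\kappa)$. We fix $\kappa$ below.

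The new directions need frames too, so we take them to be normal to a curve. Lemma 4, with $Y$ a point, gives a closed embedded curve $\Gamma\subset\R^{n_1+1}$ whose normal holonomy has distinct eigenvalues, all different from $1$. Trivialize its normal bundle so that the connection is $\partial_t+A$, with $t$ the arclength and $A$ constant.

Add the eigenvectors of $A$ to the frame of $F_1$. This gives a critical frame of $Y=Y_0\times\Gamma$, whose lines are parallel along $\Gamma$. Let $\sigma'$ denote the entries of $\sigma$ outside the old block. The derivatives along $Y_0$ contribute to the second variation the old form on the old block, and at least $\frac12\|\nabla\sigma'\|^2-{\rm const}\,\|\sigma'\|^2$. The derivative along $\Gamma$ contributes $\|\nabla_t\sigma\|^2\ge c\,{\rm length}(\Gamma)^{-2}\|\sigma'\|^2$. After shrinking $\Gamma$, the frame is therefore uniformly stable. Fix $\Gamma$, and then fix $\kappa>|A|^2$ so large that (a) and (b) hold.

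Let $(t,y)$, $y\in\R^{n_1}$, be normal coordinates near $\Gamma$. The Euclidean metric is $(1-\<H_\Gamma,y\>)^2dt^2+|dy+Ay\,dt|^2$. Take a smooth function $\chi$ equal to $0$ on $(-\infty,2s_*]$ and to $1$ on $[3s_*,\infty)$. For small $h$ put $s=y/h$, and define, for $u\in\R^{m_0}$,
\begin{align*}
W^2(u,t,y)={}&-\tfrac12\log\big((1-\<H_\Gamma,y\>)^2+|Ay|^2\big)+\sum_j\chi(s_j)W_j(u)\\
&+h^2\kappa\sum_j\big(\tfrac12s_j^2-\chi(s_j)s_jg_j(u)\big).
\end{align*}
This function does not depend on $X$.

Consider the immersions $u=F_1(p)+hv(p,t)$, $y=hs(p,t)$ of $Y$, where $v$ is a small normal field of $F_1$ and $|s-\hat s|<s_*$. By (a) and (b), we may replace $\chi(s_j)$ by $1$ on the sheets of type $j$ and by $0$ elsewhere. In particular the first sum equals $W^1$.

Expand the weighted volume density in $h$. The linear term vanishes pointwise, because $F_1$ is critical and because of the first term of $W^2$. Up to the factor $e^{W^1}$, the coefficient of $h^2$ is
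$$
\tfrac12\big({\cal Q}(v)+|\partial_tv|^2+|\nabla s|^2+|\partial_ts+As|^2-|As|^2+\kappa|s|^2\big)-\kappa\<s,\tilde g\>,
$$
where $\cal Q$ is the second variation density of $F_1$. The point $v=0$, $s=\hat s$ is critical for this density. The Hessian is uniformly positive, since $\kappa>|A|^2$.

Subtract the constant term, divide by $h^2$ and apply Lemma 2. For a small uniform $h$ we obtain a uniformly $W^2$-stable immersion $F_2$ of $Y=X\times T^7$ in $\R^m$, $m=m_0+n_1+1$. The immersion and the weight along it are within $O(h)$ of those of the product. So $F_2$ has a uniformly stable frame. We fix $h$.

By (a) and (b) for $j_0$, the open set of points $(p,t)$ with $p\in D_0$ and $|F_1(p)-c_{j_0}|<3r_0$ is embedded, and its image meets the image of no other point. Call such a set {\it simple}. This set stays simple under uniformly small perturbations of $F_2$.

\medskip
{\it Step 4. A weight of the form $(2)$.} Translate everything into the interior of a cube $\Omega\subset(0,\infty)^m$, and extend $W^2$ to $\Omega$ by a cut-off. Put $x=(u_1^2,\dots,u_m^2)$.

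The additive group generated by the functions $\frac12\log\ell(x)$ is dense in $C^\infty(\Omega)$. Indeed, it contains the constants. It also contains the $i$-th finite difference of $t\mapsto\log(1+t\<a,x\>)$ at $t=0$ with small step $\eps$, which is
$$
(-1)^{i-1}(i-1)!\,\eps^i\<a,x\>^i+O(\eps^{i+1}).
$$
Integer multiples of these approximate every real multiple of $\<a,x\>^i$. So the closure contains all polynomials in $x$.

By openness we can replace $W^2$ by a function $W$ of the form (2) with a uniform number $b_0$ of terms. We get a $W$-stable immersion $F$ with a stable frame and a simple open set. From now on $X$ is fixed.

\medskip
{\it Step 5. Removal of double points.} Our choices give $m>2\dim Y$. We remove the double points at the cost of $4m$ more terms in (2).

Let $\cal L$ be the Jacobi operator of $F$. When $W$ is varied by a function $\phi$, the immersion varies by $v_\phi=-{\cal L}^{-1}(\nabla\phi)^\perp$. Let $\Xi$ be the set of triples $(p,p',\xi)$ with $p\ne p'$, $F(p)=F(p')$, and $\xi$ a unit vector normal to $F$ at both points.

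For such a triple, $\<\xi,v_\phi(p)-v_\phi(p')\>$ cannot vanish for all $\phi$. Otherwise the integrable section ${\cal L}^{-1}(\xi\delta_p-\xi\delta_{p'})$ would be orthogonal to all $(\nabla\phi)^\perp$, and so would vanish on the simple set. Since $W$ is analytic, $F$ is analytic in suitable coordinates, and the section is analytic on the connected set $Y\setminus\{p,p'\}$. It would then vanish identically, which is impossible.

Take $\phi_a=1/(1+\<a,x\>)$, with $a$ in a small ball about $0$. The Taylor coefficients in $a$ span the polynomials in $x$. Hence for each triple in $\Xi$ the analytic function
$$
\psi(a)=\<\xi,v_{\phi_a}(p)-v_{\phi_a}(p')\>
$$
is not identically zero. At each of its zeros, some derivative $\partial_a^\alpha\psi$ vanishes and has non-zero gradient in $a$. Therefore the points $(p,p',\xi,a_1,\dots,a_{2m})$ with $(p,p',\xi)\in\Xi$ and all $\psi(a_i)=0$ lie in countably many submanifolds of codimension $2m$. Since $\dim(Y\times Y\times S^{m-1})<2m$, almost every choice of $a_1,\dots,a_{2m}$ admits no such triple. Fix such a choice and put
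$$
W_\eps=W+\frac12\sum_{i=1}^{2m}\big(\log(1+\<a_i,x\>+\eps_i)-\log(1+\<a_i,x\>)\big).
$$
Let $F_\eps$ be the corresponding stable immersions. The map
$$
(\eps,p,p')\mapsto F_\eps(p)-F_\eps(p'),\qquad p\ne p',
$$
is a submersion at its zeros with $\eps=0$. Its zeros stay away from the diagonal, so the same holds for small $\eps$. The zero set has dimension $2m+2\dim Y-m<2m$. Thus $F_\eps$ is an embedding for almost all small $\eps$, and by openness it has a stable frame. Lemma 1 is proved, with $b=b_0+4m$.

\section{Embeddings in $\C^N$ (Theorem 1)}

Let $F:Y\to\Omega$ and $W$ be given by Lemma 1. We first realize $e^W$ by quadrics. For an integer $\mu\ge0$ and $c>\mu$ put
$$
a_\mu(c,\varphi)=\frac{c+\mu\cos\varphi+\mu^2\sin^2\varphi}{\sqrt{c+\mu\cos\varphi}}.
$$
Then $a_0(\ell,\varphi)=\ell^{1/2}$. On the other hand,
$$
\mu^{-5/4}\int_0^{2\pi}a_\mu(\mu^{3/2}\ell,\varphi)\,d\varphi\longrightarrow\pi\ell^{-1/2}\qquad(\mu\to\infty)
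$$
with all derivatives, locally uniformly in $\ell>0$. These two formulas account for the two signs in (2).

By openness we may assume that the $\ell_j$ have rational coefficients. For a plus sign in (2) put $\mu_j=0$ and $c_j=\ell_j$. For a minus sign let $\mu_j$ be a large perfect square and put $c_j=\mu_j^{3/2}\ell_j$. By openness again, we may assume that
$$
e^{W(u)}={\rm const}\int_{T^b}a(u,\varphi)\,d\varphi,\qquad a(u,\varphi)=\prod_ja_{\mu_j}(c_j,\varphi_j). \eqno(5)
$$

Let $N\ge m+3b$, and let $\delta>0$ be small and rational. Denote the first $m+3b$ coordinates of $\C^N$ by $z_1,\dots,z_m$ and $v_j,v_j',w_j$, $j=1,\dots,b$. Consider the equations
$$
|v_j|^2+|v_j'|^2=\delta,\qquad|w_j|^2=\delta c_j(|z_1|^2,\dots,|z_m|^2)+\mu_j(|v_j|^2-|v_j'|^2), \eqno(6)
$$
and require each remaining coordinate to have modulus one. After clearing denominators, the real points form a system (1). Let $T$ be its torus, and let $\widetilde Z$ be the set of solutions with $(|z_1|,\dots,|z_m|)$ in the interior of $\Omega$.

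An element of $T$ multiplies $w_j,v_j,v'_j$ by $e^{i\alpha_j}$, $e^{i(\beta_j-\mu_j\alpha_j)}$, $e^{i(\beta_j+\mu_j\alpha_j)}$. On $\widetilde Z$ the only coordinates that can vanish are $v_j$ and $v_j'$, and these do not vanish together. Hence $T$ acts freely, and $Z=\widetilde Z/T$ is a K\"ahler manifold of complex dimension $m+b$. Let $V$ be the function on $Z$ equal to the volume of the orbit.

The formulas
$$
z=u,\quad v_j=\sqrt\delta\cos\frac{\varphi_j}2,\quad v'_j=\sqrt\delta\sin\frac{\varphi_j}2,\quad w_j=\sqrt{\delta(c_j+\mu_j\cos\varphi_j)},
$$
with the remaining coordinates equal to $1$, define an embedding of ${\rm int}\,\Omega\times T^b$ in $Z$. Its image $M'$ is open in the fixed set of complex conjugation. So $M'$ is Lagrangian and totally geodesic, and $\nabla V$ is tangent to it. Multiplying $v_j$ and $v_j'$ by $e^{i\varphi_j/2}$ gives a section of $\widetilde Z\to Z$ over $M'$. The sign changes of the $v'_j$ generate a finite group $\Theta$, which acts on $M'$ by $\varphi_j\mapsto-\varphi_j$.

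The real points are orthogonal to the orbits. So the metric of $M'$ is $du^2+\delta\tilde g$, where $\tilde g$ is independent of $\delta$ and has $\varphi$-block
$$
\sum_j\gamma_j\,d\varphi_j^2,\qquad\gamma_j=\frac{c_j+\mu_j\cos\varphi_j+\mu_j^2\sin^2\varphi_j}{4(c_j+\mu_j\cos\varphi_j)}.
$$
Up to $O(\delta^2)$, the Gram matrix of the fields $\partial_{\alpha_j},\partial_{\beta_j}$ is block diagonal, with blocks
$$
\delta\begin{pmatrix}c_j+\mu_j\cos\varphi_j+\mu_j^2&-\mu_j\cos\varphi_j\\-\mu_j\cos\varphi_j&1\end{pmatrix}.
$$
Therefore, after multiplying $V$ by a constant,
$$
V\prod_j\sqrt{\gamma_j}=a(u,\varphi)+O(\delta). \eqno(7)
$$

For a submanifold of $M'$ with normal bundle $\nu$, we identify $\nu\otimes\C$ with $\nu\oplus J\nu\subset TZ$. Let $\varrho(e)$ be any fixed linear combination of the components of the curvature tensor of $Z$ in the vectors $e_j,Je_j$ that depends only on the lines $\C e_j$. Put $\E_\varrho=\E+\int\varrho(e)V\,d\vol$, where $\E$ is taken with the weight $V$.

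\begin{lemma}
For small $\delta$ there is a $\Theta$-invariant $(\log V)$-stable submanifold $Y_\delta\cong Y\times T^b$ of $M'$. It has a $\Theta$-invariant frame that is stable for $\E_\varrho$.
\end{lemma}

{\sc Proof.} Put $\eps=\sqrt\delta$. We use Lemma 2 on $Y\times T^b$, with the list $Ux=(x,\nabla x,y)$, $y=\eps^{-1}\partial_\varphi x$. Both assertions follow from one observation.

Let $\Phi_0(p,\varphi,x,\nabla x,y)$ be even in $y$, with second differential at $0$ in $(\nabla x,y)$ equal to $a(|\nabla x|^2+\sum|y_j|^2/\gamma_j)$. Suppose that $0$ is a stable critical point among the sections independent of $\varphi$. Then any density $\Phi_0+O(\eps)$ has a stable critical point with $Ux=O(\eps)$ in $C^l$, for any given $l$.

Indeed, after integration by parts in $p$, the first variation for $\Phi_0$ is $\int\<G,x\>$, where $G$ has zero mean in $\varphi$. Writing $G=-\sum\partial_{\varphi_j}G_j$ turns it into $\eps\int\sum\<G_j,y_j\>$.

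To estimate the Hessian, write $x=\bar x+x'$, with $\bar x$ independent of $\varphi$ and $\int ax'd\varphi=0$. Then $\|x'\|\le{\rm const}\,\eps\|y\|$ in $L^2$, and
$$
\int a\<\nabla\bar x,\nabla x'\>=-\int\<\nabla\bar x,\nabla a\otimes x'\>.
$$
The terms containing $\bar x$ and $\nabla x'$ can be integrated by parts. So all cross terms are $O(\|\bar x\|_{H^1}\|x'\|)$. The remaining terms are at least
$$
c(\|\bar x\|^2_{H^1}+\|\nabla x'\|^2+\|y\|^2)-{\rm const}\,\|x'\|^2.
$$
This gives (3) for small $\eps$, and the observation follows.

Apply it to the weighted volume, divided by $\eps^b$, of the graphs $(F(p)+x(p,\varphi),\varphi)$ with $x$ normal to $F$. The limit density is even in $y$. By (5) and (7), on the sections independent of $\varphi$ it gives a multiple of $\int_Ye^Wd\vol$. We obtain an embedded $Y_\delta$ with $x=O(\eps)$ and $x=\bar x+O(\delta)$.

For the frame we need the connection and the curvature. The normal bundle of $Y_\delta$ is identified with that of $F+\bar x$. A unit normal $\xi$ of the latter corresponds to a vector with $u$-component $\xi+O(\delta)$ and bounded $\varphi$-components. The Christoffel symbols of the first kind of $du^2+\delta\tilde g$ are $O(\delta)$. So, in the directions $\partial_p$ and $\eps^{-1}\partial_\varphi$, the normal connection differs by $O(\eps)$ from the pullback of that of $F$.

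Choose a local slice of $T$ on which $w_j$ and one of $v_j,v'_j$ are positive. As coordinates on $Z$ take $z$ and the other one of $v_j/\eps$, $v_j'/\eps$. The metric is $|dz|^2+\delta g_1$, where $g_1$ is smooth up to $\delta=0$ and positive in the last $b$ coordinates. The K\"ahler form has a similar expression. The inverse metric is $O(1/\delta)$ in the last diagonal block and $O(1)$ elsewhere. It follows that $J$ has bounded components, and that the covariant curvature tensor has components $O(\delta)$. Hence $\varrho=O(\delta)$, with its derivatives.

Thus the density of $\eps^{-b}\E_\varrho$ is also of the form $\Phi_0+O(\eps)$. On the frames independent of $\varphi$, the density $\Phi_0$ gives a multiple of the energy on $Y$. The observation provides the frame. In both cases invariance under $\Theta$ follows from uniqueness. Lemma 5 is proved.

\begin{lemma}
Let $q$ be the codimension of $Y_\delta$ in $M'$. There is a choice of $\varrho$, depending only on $q$, with the following property. If $Y_\delta$ is as in Lemma $5$, then every neighbourhood of $Y_\delta$ in $Z$ contains a Lagrangian submanifold $L\cong Y_\delta\times T^q$ for which $\int_LV\,d\vol$ is stationary under Hamiltonian variations.
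\end{lemma}

{\sc Proof.} In this proof we write $Y$ for $Y_\delta$ and $e$ for its frame. The submanifold $Y$ is critical for the weighted volume in $Z$, and its normal bundle in $Z$ is $JTY\oplus E$, where $E=\nu\otimes\C$. Let $Q(\eta)=\int{\cal Q}(\eta)V\,d\vol$ be its second variation in $Z$.

\medskip
{\it Step 1. The tubes.} By the isotropic neighbourhood theorem [14], a neighbourhood of $Y$ is $\Theta$-equivariantly symplectomorphic to a neighbourhood of $Y$ in $T^*Y\times\C^q$. Along $Y$, the differential identifies $T^*Y$ with $JTY$ and the standard basis of $\C^q$ with $e$. For small $r$, a function $v(p,\theta)$ on $Y\times T^q$ with $\partial_\theta v$ small defines an embedded Lagrangian submanifold
$$
(p,\ r^2\nabla v,\ rz),\qquad z_j=\sqrt{1+2\partial_{\theta_j}v}\;e^{i\theta_j}.
$$
Variations of $v$ are exactly its Hamiltonian variations. Denote its weighted volume by $(2\pi r)^qA_r$. Integrals in $\theta$ are normalized to be averages.

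For a single torus $z(\theta)$ in $\C^q$, the area density to second order is
$$
1+\sum v_{\theta_j}+\tfrac12\Big(\sum v_{\theta_j}\Big)^2-\sum v_{\theta_j}^2+\tfrac12|\partial_\theta^2v|^2.
$$
So its second variation $Q_0$ has the Fourier symbol $|k|^4-2|k|^2+(\sum k_j)^2$, as in [1]. The symbol vanishes for $k=0$, for $|k|=1$, and for $|k|^2=2$, $\sum k_j=0$. For all other $k$ it is at least $c|k|^4$.

Let $\kappa=(w,\sigma)$ be small, where $w\in\C^q$ and $\sigma$ is skew-Hermitian with zero diagonal. The torus $w+\exp(\sigma)T^q$ is generated by a function $v_\kappa(\theta)$ with zero mean. The differential of $\kappa\mapsto v_\kappa$ identifies $\kappa$ with the non-constant part of the kernel of $Q_0$. We put
$$
v=\frac{f(p)}r+v_{\kappa(p)}(\theta)+r\zeta(p,\theta),
$$
where $\zeta$ has no frequencies from that kernel. The unknown is $x=(f,\kappa,\zeta)$, and the list $U_rx$ is
$$
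f,\ \nabla f,\ \nabla^2f;\qquad\kappa,\ \nabla\kappa,\ r\nabla^2\kappa;\qquad(r\nabla)^i\partial_\theta^\alpha\zeta\quad(i+|\alpha|\le2).
$$
Compute the Gram determinant of the tangent vectors $\partial_p$ and $r^{-1}\partial_\theta$. This shows that the density of $A_r$ is a function $\Psi(r,p,\theta,U_rx)$, smooth up to $r=0$. Expand it in the first argument:
$$
\Psi=\Psi_0+r\Psi_1+r^2\Phi(r,p,\theta,U).
$$
The terms $r^2\nabla^2v$ and $r\nabla\partial_\theta v$ move the vectors $\partial_p$ in the directions of $JTY\oplus E$, and the vectors $\partial_\theta$ in the directions of $JTY$. They do not change the determinant to first order. Hence $\Psi_0$ and $\Psi_1$ involve only entries of the list that do not contain $r$. So, for fixed $x$, the first three Taylor coefficients of $A_r$ in $r$ are $\int\Psi_0$, $\int\Psi_1$ and $I_0(x)$, where
$$
I_r(x)=\int\Phi(r,p,\theta,U_rx).
$$

\medskip
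{\it Step 2. The limit functional.} We show that $\int\Psi_0$ is constant, that $\int\Psi_1=0$, and that
$$
I_0(x)={\rm const}+\tfrac12Q(\eta)+\E_\varrho(e')+\tfrac12\int_YQ_\kappa(\zeta+\zeta_1)V\,d\vol. \eqno(8)
$$
Here $e'=e\exp\sigma$ and $\eta=\pm J\nabla f+\sum w_je_j$, the sign being fixed by conventions. The form $Q_\kappa\ge0$ is the second variation of the torus $v_\kappa$, and the function $\zeta_1$ depends only on $p,\theta,\nabla f,\kappa$.

Reparametrize the tube as $\exp_p(r\xi+r^2\xi_2+O(r^3))$, with all coefficients normal to $Y$ and with
$$
\xi=\eta+\sum_je^{i\theta_j}e'_j.
$$
Let $\xi_2^J$ and $\xi_2^E$ be the components of $\xi_2$ in $JTY$ and $E$. For an orthonormal basis $t_a$ of $T_pY$, let $c_{aj}$ be the Hermitian product of $\nabla_{t_a}\xi$ with $e^{i\theta_j}e'_j$. The Lagrangian condition at order $r^2$ reads
$$
\omega(t_a,\partial_{\theta_j}\xi_2)+\omega(\nabla_{t_a}\xi,\partial_{\theta_j}\xi)=0.
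$$
Hence $|\partial_\theta\xi_2^J|^2=\sum({\rm Re}\,c_{aj})^2$.

The weighted volume element is the area element of the fibre $p={\rm const}$ times a horizontal factor. The first variation density of $Y$ vanishes pointwise. Therefore the horizontal factor is
$$
V(p)\Big(1+\frac{r^2}2\Big({\cal Q}(\xi)-\sum({\rm Im}\,c_{aj})^2\Big)+O(r^3)\Big),
$$
where the subtracted term comes from projecting orthogonally to the fibre.

Next consider the fibre. Pull the metric and $\omega$ back to the normal space at $p$, and rescale by $1/r$. They become $g_p+r^2g_2$ and $\omega_p+r^2\omega_2$ up to $O(r^3)$. The tensors $g_2,\omega_2$ are quadratic in the position and linear in the curvature. Let $\lambda$ be a primitive of the rescaled form, and put ${\cal A}=\sum_j\int\lambda(\partial_{\theta_j})d\theta$. The periods of $\lambda$ on the fibre equal $\pi$, so $\cal A$ is constant.

For $g_p$ and $\omega_p$, the torus $\xi(\theta)$ is critical for ${\rm Area}-{\cal A}$ among all maps of $T^q$ to the normal space. Indeed, both first variations along a field $y$ equal $\sum_j\int g_p(y,e^{i\theta_j}e_j')d\theta$. So the area of the fibre has no term of order $r$. Its term of order $r^2$ has two parts.

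The first part is half the Hessian of ${\rm Area}-{\cal A}$ on $\xi_2$. The field $\xi_2^E$ is a Hamiltonian variation of the torus, with a Hamiltonian of the form $\zeta+\zeta_1$. So this part is
$$
\tfrac12Q_\kappa(\zeta+\zeta_1)+\tfrac12\int\sum({\rm Re}\,c_{aj})^2d\theta.
$$

The second part is the change of ${\rm Area}-{\cal A}$ caused by $g_2$ and $\omega_2$. It is a polynomial of degree two in $\eta$. Its linear term vanishes by the central symmetry of the torus. Its quadratic term is
$$
\tfrac14\sum_j\big(g_2(e_j',e_j')+g_2(Je_j',Je_j')-2\omega_2(e'_j,Je'_j)\big),
$$
with $g_2,\omega_2$ evaluated at $\eta$. This vanishes too. To see it, apply the identity $|y|^2+|y'|^2-2\omega(y,y')=|Jy-y'|^2$ at $\exp_p(r\eta)$ to the images of $e_j'$ and $Je_j'$; the right-hand side is $O(r^4)$. The constant term of the polynomial is a universal combination of the curvature components of the kind allowed before Lemma 5. We define $\varrho(e')$ to be this term.

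It remains to average in $\theta$. We have
$$
c_{aj}=e^{-i\theta_j}\<\nabla_{t_a}\eta,e_j'\>+\sum_ke^{i(\theta_k-\theta_j)}\<\nabla_{t_a}e'_k,e'_j\>.
$$
So the mean of $({\rm Re}\,c_{aj})^2-({\rm Im}\,c_{aj})^2={\rm Re}\,c_{aj}^2$ is $-|\<\nabla_{t_a}e_j',e_j'\>|^2$. The mean of ${\cal Q}(\xi)$ is ${\cal Q}(\eta)+\sum_{j,k}|\<\nabla e'_j,e'_k\>|^2$ plus the trace of a fixed quadratic form on $E$, and this trace does not depend on $e'$. Adding the terms gives (8).

In particular $A_r={\rm const}+r^2I_r$. Choose $\zeta_0$ so that the last term of (8) vanishes at $x_0=(0,0,\zeta_0)$. Then $x_0$ is a $\Theta$-invariant critical point of $I_0$.

\medskip
{\it Step 3. Solution up to a finite-dimensional error.} As a form in $(f,w)$, the second variation satisfies
$$
Q(\eta)\ge c(\|f\|_{H^2}^2+\|w\|^2_{H^1})-{\rm const}\,\|(f,w)\|_{L^2}^2.
$$
Let $\pi x$ be the $L^2$ projection of $(f,w)$ to the finite-dimensional span of the eigenvectors with eigenvalues $\le0$. For large $K$, formula (8) shows that $I_0+K|\pi x|^2$ has positive definite Hessian at $x_0$. We check (3) for $\tilde I_r=I_r+K|\pi x|^2$ at $x_0$, uniformly for small $r$.

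Each entry of $U_rx-U_0x$ is zero or is $r\nabla$ applied to another entry. One integration by parts therefore gives $\tilde I_r'(x_0)x=\int\<G,U_rx\>$ with $G=O(r)$.

Call $f,\nabla f,\kappa$ the lower entries. Up to $O(r)$, the part of the Hessian that does not involve them can be read off from the Gram determinant with frozen coefficients. It is
$$
\int V\Big(|\nabla^2f+r\nabla^2\kappa+(r\nabla)^2\zeta|^2+2|\partial_\theta(\nabla\kappa+r\nabla\zeta)|^2\Big)+\int_YQ_0(\zeta)V\,d\vol,
$$
where $\kappa$ is regarded as a trigonometric polynomial. Since $f,\kappa,\zeta$ have disjoint frequencies, this form controls all the other entries. Hence, in $L^2$ norms,
$$
\tilde I_r''(x_0)(x,x)\ge c\|U_rx\|^2-{\rm const}\,\|(f,\nabla f,\kappa)\|^2. \eqno(9)
$$

Suppose that $r\to0$, $\|U_rx_r\|=1$ and $\limsup\tilde I_r''(x_0)(x_r,x_r)\le0$. A subsequence of $U_rx_r$ converges weakly to some $U_0x$, and the lower entries converge strongly. By lower semicontinuity $\tilde I''_0(x_0)(x,x)\le0$, so $x=0$. This contradicts (9).

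Lemma 2 now gives a smooth critical point $x=x_0+O(r)$ of $\tilde I_r$. By uniqueness it is $\Theta$-invariant.

\medskip
{\it Step 4. The error vanishes.} Let $\xi_1,\dots,\xi_{m+b}$ be the Killing fields on $Z$ that rotate the coordinates $z_i$ and $v'_j$. They preserve $V$. Along $M'$ they lie in $JTM'$, and they correspond to non-zero constant multiples of the forms $u_i\,du_i$ and $\sin\varphi_j\,d\varphi_j$.

By complex conjugation, $Q$ is the sum of its restrictions to $\nu$ and to $JTM'|_Y$. The first is positive. A $\Theta$-invariant section $\eta$ of $JTM'|_Y$ corresponds to a form whose $d\varphi_j$-coefficient is odd in $\varphi_j$, and hence divisible by $\sin\varphi_j$. So $\eta=\sum y_a\xi_a$ with smooth $y_a$. Moving each point $p$ by the isometry $\exp(t\sum y_a(p)\xi_a)$, we find
$$
Q(\eta)=\int_Y\Big|\sum dy_a\otimes\xi_a\Big|^2V\,d\vol.
$$
This vanishes only when the $y_a$ are constant.

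Since $\pi x$ is $\Theta$-invariant, it is therefore the pair $(f_h,w_h)$ belonging to a Hamiltonian $h$ of a constant combination of the $\xi_a$, with $f_h=\pm h|_Y$. The flow of $rh$ preserves $A_r$. It changes $v$ with velocity
$$
\dot v=\pm\frac{h|_L}r=\pm\Big(\frac{h(p)}r+dh_p\Big(\sum e^{i\theta_j}e_j\Big)\Big)+O(r)|\pi x|.
$$
The corresponding variation $\dot x$ satisfies $\pi\dot x=\pi x+O(r)|\pi x|$. Thus
$$
0=\tilde I_r'(x)\dot x=2K\<\pi x,\pi\dot x\>,
$$
which forces $\pi x=0$ for small $r$. So $x$ is critical for $A_r$. Lemma 6 is proved.

\medskip
{\sc Proof of Theorem 1.} If $X\times T^k$ is Lagrangian in $\C^{n+k}$, then $TX\otimes\C$ is stably trivial. A stably trivial complex bundle of rank $n$ over an $n$-manifold is trivial.

Conversely, let $TX\otimes\C$ be trivial. Put $k(n)=m+3b-n$ and $N=n+k$. Let $L\subset Z$ be given by Lemmas 1, 5 and 6, and let $\widetilde L\subset\widetilde Z\subset\C^N$ be its preimage. This is a closed embedded Lagrangian submanifold. The bundle $\widetilde Z\to Z$ is trivial over $Y_\delta$, and hence over a tubular neighbourhood of $Y_\delta$. So
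$$
\widetilde L\cong X\times T^7\times T^b\times T^q\times T\cong X\times T^k.
$$

We finish as in [7]. A $T$-invariant function on $\widetilde L$ generates the lift of a Hamiltonian variation of $L$. Along this variation the volume of $\widetilde L$ is a constant multiple of $\int_LV\,d\vol$, and so it is stationary. Thus the codifferential of $\omega(H,\cdot)|_{\widetilde L}$ is orthogonal to all invariant functions. It is itself invariant, so it vanishes. Theorem 1 is proved.

\medskip
Example 1. Every orientable three-manifold is parallelizable. So for $N\ge3+k(3)$ the space $\C^N$ contains an $H$-minimal Lagrangian $X\times T^{N-3}$ for every closed connected orientable $X^3$, including all the hyperbolic ones.

Example 2. For a closed connected oriented four-manifold, $TX\otimes\C$ is trivial exactly when $p_1(X)=0$. So, for $k\ge k(4)$, the product $X\times T^k$ has an $H$-minimal Lagrangian embedding in $\C^{4+k}$ exactly when $X$ has signature zero. Take $X=\C P^2\#\overline{\C P}{}^2$. No covering of $X\times T^k$ is stably parallelizable, so this manifold does not arise from the construction of [2].

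Example 3. Every finitely presented group $G$ is the fundamental group of a closed oriented four-manifold of signature zero. Hence, for any fixed $N\ge4+k(4)$, every group $G\times\Z^{N-4}$ is the fundamental group of a closed embedded $H$-minimal Lagrangian submanifold of $\C^N$.

\section{Embeddings in $\C P^N$ (Theorem 2)}

{\sc Proof of Theorem 2.} Let $P$ be a compact toric K\"ahler manifold. Near a fixed point choose holomorphic coordinates in which the action of $T^N$ is the standard one. An invariant K\"ahler potential depends only on the moduli of the coordinates. So complex conjugation is an antiholomorphic isometry near this point.

Moser's argument gives Darboux coordinates in which both the action and the conjugation are still standard. After dilation we get K\"ahler metrics on larger and larger balls of $\C^N$. They have the standard symplectic form, are invariant under $T^N$ and conjugation, and converge to the flat metric in $C^\infty$ on compact sets.

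Fix $X$, $\delta$ and the quadrics (6). The symplectic manifold $Z$, its submanifold $M'$, the group $\Theta$ and the fields $\xi_a$ do not depend on the metric. The quotient metric and the function $V$ converge to those of Section 4. By openness and uniqueness, the conclusion of Lemma 5 remains true when the dilation is large.

Besides that conclusion, the proofs of Lemma 6 and Theorem 1 use only that the metric is K\"ahler and invariant under $T^N$ and conjugation. They give an embedded $H$-minimal Lagrangian $X\times T^{N-n}$ in the chart. Since $H$-minimality is unchanged when the metric is multiplied by a constant, Theorem 2 is proved.

\medskip
Example 4. All the manifolds of Examples 1--3 embed as $H$-minimal Lagrangian submanifolds in $\C P^N$, and in every product of projective spaces of total dimension $N$.

Example 5. The symmetric unitary $3\times3$ matrices form a Lagrangian submanifold of $\C^6$. Those of determinant one form the Wu manifold $X=SU(3)/SO(3)$, which is a two-sided hypersurface in it. Hence $TX\otimes\C$ is trivial, although $X$ is not even a boundary. For $N\ge5+k(5)$ the product $X\times T^{N-5}$ has $H$-minimal Lagrangian embeddings in $\C^N$ and in $\C P^N$.

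\vskip7mm

{\bf BIBLIOGRAPHY}

\vskip3mm

[1] Oh, Y.-G. Volume minimization of Lagrangian submanifolds under Hamiltonian deformations // Math. Z. 1993. V. 212. P. 175--192.

[2] Mironov, A. E. On new examples of Hamiltonian-minimal and minimal Lagrangian submanifolds in $\C^n$ and $\C P^n$ // arXiv:math/0309128.

[3] Lees, J. A. On the classification of Lagrange immersions // Duke Math. J. 1976. V. 43. P. 217--224.

[4] Audin, M., Lalonde, F., and Polterovich, L. Symplectic rigidity: Lagrangian submanifolds // In: Holomorphic Curves in Symplectic Geometry. Birkh\"auser, Basel, 1994. Chapter X.

[5] Mironov, A. E., and Panov, T. E. Intersections of quadrics, moment-angle manifolds, and Hamiltonian-minimal Lagrangian embeddings // arXiv:1103.4970.

[6] Mironov, A. E., and Panov, T. E. Hamiltonian minimal Lagrangian submanifolds in toric varieties // arXiv:1301.2679.

[7] Dong, Y. Hamiltonian-minimal Lagrangian submanifolds in Kaehler manifolds with symmetries // Nonlinear Analysis. 2007. V. 67. P. 865--882.

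[8] Joyce, D., Lee, Y.-I., and Schoen, R. On the existence of Hamiltonian stationary Lagrangian submanifolds in symplectic manifolds // arXiv:0902.3338.

[9] Butscher, A., and Corvino, J. Hamiltonian stationary tori in K\"ahler manifolds // arXiv:0811.2829.

[10] Lee, Y.-I. The existence of Hamiltonian stationary Lagrangian tori in K\"ahler manifolds of any dimension // arXiv:1001.3861.

[11] Cooper, D., and Thurston, W. P. Triangulating 3-manifolds using 5 vertex link types // Topology. 1988. V. 27. P. 23--25.

[12] White, B. Generic transversality of minimal submanifolds and generic regularity of two-dimensional area-minimizing integral currents // arXiv:1901.05148.

[13] Sontag, E. D. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification // J. Nonlinear Sci. 2002. V. 12. P. 553--583.

[14] Weinstein, A. Neighborhood classification of isotropic embeddings // J. Differential Geometry. 1981. V. 16. P. 125--128.

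\end{document}
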